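\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Torus Actions and the Dimension of Artin-Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
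We prove that a noetherian Artin-Schelter regular algebra with a second
grading has a Poincar\'e-Birkhoff-Witt factorization into Artin-Schelter
regular algebras, one for each slope, and that global dimension is
additive over the factors. As an application, the conjecture that
Gelfand-Kirillov dimension equals global dimension holds in every
dimension $d$ for algebras with a faithful $\ZZ^{d-2}$-grading, and for
several other multigraded families. The general conjecture is reduced to
algebras without a second grading, where it remains open.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Iversen \cite{Iv} and Bia{\l}ynicki-Birula \cite{BB} showed that a torus
acting on a smooth variety has a smooth fixed locus. For a linear action
on a polynomial ring this is easy to see, because the ring is the tensor
product of the polynomial rings on the weight spaces. Enveloping algebras
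of graded Lie algebras have a similar factorization by the
Poincar\'e-Birkhoff-Witt (PBW) theorem, and Kharchenko \cite{Kh} proved a
PBW theorem for braided Hopf algebras of diagonal type. A general
Artin-Schelter (AS) regular algebra has no coproduct and no known normal
form. Even the following statements are unproved; see
\cite{AS, LPWZ, Ro}.

\begin{conjecture}
\label{con0.1}
Let $A$ be a noetherian AS regular algebra of global dimension $d$.
\begin{enumerate}
\item[(1)] $\GKdim A=d$.
\item[(2)] $A$ is generated by at most $d$ elements.
\end{enumerate}
\end{conjecture}

The conjecture is known for $d\leq 3$ \cite{AS, St, SZ}. Part (1) holds
for PI algebras \cite{StZ}, and more generally for algebras with enough
normal elements \cite{Zh}. Much of the work in higher dimension assumes
a second grading. Under that assumption and further hypotheses, algebras
of dimension four were classified in \cite{LPWZ, RZ}, and two-generated
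algebras of dimension five were studied in \cite{FV} and classified in
\cite{ZL}. These papers compute with the relations, one dimension at a
time. We show that a second grading forces a structure theorem in all
dimensions.

Let us set up the notation. The base field $\Bbbk$ is arbitrary. A
\emph{$\ZZ^r$-grading} of a connected graded algebra $A$ always has the
given degree as its first coordinate. It is \emph{faithful} if its
support generates a group of rank $r$. For $r=2$ we speak of
\emph{bidegrees} $(n,w)$, and the \emph{slope} of $(n,w)$ is $w/n$ when
$n>0$. Given a rational number $\mu=u/v$ in lowest terms with $v>0$, the
\emph{level} of $(n,w)$ is $vw-un$. Write $M^j$ for the part of a bigraded
space $M$ of level $j$, and put
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
\Delta_\mu:=A/A^{>0}A,\qquad
C_\mu:=\Delta_\mu^0=A^0\Big/\sum_{j>0}A^jA^{-j}.
\end{equation}
Then $C_\mu$ is a connected graded algebra and $\Delta_\mu$ is a
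$(C_\mu,A)$-bimodule. When $A$ is commutative, $C_\mu$ is the coordinate
ring of the fixed locus of the ${\mathbb G}_m$-action given by the level.
Let $h_A(t)$ be the Hilbert series of $A$, and let
$P_A(s)=\sum_i\dim\Tor_i^A(\Bbbk,\Bbbk)s^i$.

\begin{theorem}
\label{thm0.2}
Let $A$ be a noetherian AS regular algebra with a $\ZZ^2$-grading. There
are only finitely many slopes $\mu_1>\cdots>\mu_m$ for which
$C_i:=C_{\mu_i}$ is different from $\Bbbk$, and the following hold.
\begin{enumerate}
\item[(1)] Each $C_i$ is a noetherian AS regular algebra.
\item[(2)] Let ${\mathcal B}_i\subset A$ be a homogeneous lift of a basis
of $C_i$. Then the products $b_1b_2\cdots b_m$ with
$b_i\in{\mathcal B}_i$ form a basis of $A$.
\item[(3)] $\gldim A=\sum_i\gldim C_i$ and $\GKdim A=\sum_i\GKdim C_i$.
\item[(4)] $P_A\leq\prod_i P_{C_i}$ coefficientwise.
\end{enumerate}
\end{theorem}

We say that an AS regular algebra $A$ of dimension $d$ is of
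\emph{polynomial type} if $h_A(t)=\prod_{i=1}^d(1-t^{a_i})^{-1}$ for some
positive integers $a_i$, and $P_A\leq(1+s)^d$ coefficientwise. Such an
algebra satisfies both parts of Conjecture \ref{con0.1}. The
$\ZZ^r$-graded Hilbert series of a noetherian AS regular algebra has the
form $\prod_\rho p_\rho^{-1}$, where $\rho$ runs over finitely many rays
and $p_\rho$ is a polynomial in one monomial on $\rho$
[Lemma \ref{lem1.2}]. We call the grading \emph{multiplicity free} if
each $p_\rho$ has a simple zero at $1$.

\begin{theorem}
\label{thm0.3}
Let $A$ be a noetherian AS regular algebra of dimension $d$ with a
faithful $\ZZ^r$-grading. Then $r\leq d$. Moreover $A$ is of polynomial
type, and hence satisfies Conjecture {\rm\ref{con0.1}}, in each of the
following cases.
\begin{enumerate}
\item[(1)] $r\geq d-2$.
\item[(2)] The grading is multiplicity free.
\item[(3)] $A$ is Koszul and has a basis of $A_1$ consisting of
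homogeneous elements of distinct multidegrees.
\item[(4)] $r=2$, $d\leq 7$, and $A$ is generated by two homogeneous
elements.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor0.4}
A counterexample of least global dimension to either part of Conjecture
{\rm\ref{con0.1}} has no faithful $\ZZ^2$-grading.
\end{corollary}

\begin{remark}
\label{rem0.5}
\begin{enumerate}
\item[(1)] We do not prove Conjecture \ref{con0.1} in full. Our method
says nothing about an algebra whose graded automorphisms are scalar up to
finite index.
\item[(2)] The dimension is unrestricted in Theorem \ref{thm0.3}(1--3).
No normal element, polynomial identity or Gr\"obner basis is assumed, nor
is the Auslander condition. Part (4) reaches two dimensions beyond the
classification in \cite{ZL}.
\item[(3)] The objects in \eqref{E0.1.1} are the Verma module and the
$B$-algebra that are used in category ${\mathcal O}$ \cite{BLPW}. Our
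semiorthogonal filtration is modelled on those for quotient stacks
\cite{SV}. The argument that an $\Ext$ group is one-dimensional is of a
kind found in \cite{FHT, StZ}. Proposition \ref{pro3.1} is a
noncommutative case of the amplitude inequality \cite{Jo}, and its proof
localizes a dualizing complex as in \cite{YZ}.
\end{enumerate}
\end{remark}

Section \ref{sec1} collects known facts. In Section \ref{sec2} we replace
$\Delta_\mu$ by a complex and $C_\mu$ by a dg algebra. Section \ref{sec3}
gives a criterion for such a dg algebra to have no higher homology.
Theorem \ref{thm0.2} is proved in Section \ref{sec4}, by lowering $\mu$
one slope at a time, and Theorem \ref{thm0.3} in Section \ref{sec5}. We
end with some questions.

\section{Preliminaries}
\label{sec1}

Noetherian means noetherian on both sides. A connected graded algebra $A$
is \emph{AS regular of dimension $d$} if $\gldim A=d$ and, on both sides,
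$\Ext^i_A(\Bbbk,A)$ is one-dimensional for $i=d$ and zero otherwise. We
quote the following results.

\begin{lemma}
\label{lem1.1}
Let $C$ be a noetherian connected graded algebra of finite global
dimension.
\begin{enumerate}
\item[(1)] \cite{SZ} We have $h_C=1/p$ for a polynomial $p$ whose roots
are roots of unity, and $\GKdim C$ is the multiplicity of the root $1$.
\item[(2)] \cite{SSW, StZ} If $\GKdim C=1$, then $C$ is PI of global
dimension one, so $C=\Bbbk[z]$.
\item[(3)] \cite{St, SZ} If $C$ is AS regular of dimension at most three,
then it is of polynomial type.
\end{enumerate}
\end{lemma}

We also use Boyd's theorem \cite{Bo}. It states that an integral Laurent
polynomial of Mahler measure one is, up to sign, a monomial times a
product of cyclotomic polynomials evaluated at monomials.

\begin{lemma}
\label{lem1.2}
Let $A$ be a noetherian AS regular algebra with a $\ZZ^r$-grading. Its
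multigraded Hilbert series is $1/p$, where $p=\prod_\rho p_\rho$. Here
$\rho$ runs over finitely many rays of positive degree, and $p_\rho\neq1$
is a polynomial with constant term $1$ in a monomial on $\rho$. If the
grading is faithful, there are at least $r$ such rays.
\end{lemma}

\begin{proof}
The minimal resolution of $\Bbbk$ shows that the series is $1/p$ for an
integral Laurent polynomial $p(t,z_2,\ldots,z_r)$, which is a polynomial
in $t$ with constant term $1$. By Lemma \ref{lem1.1}(1) the series
converges when $|t|<1$ and all $|z_i|=1$, so $p$ has no zero there.
Jensen's formula in the variable $t$ shows that $p$ has Mahler measure
one. Apply Boyd's theorem. Cyclotomic polynomials are reciprocal up to
sign, so we may take every factor to have constant term $1$ and to be
evaluated at a monomial of degree $\geq0$. Comparing terms of lowest
degree shows that these degrees are positive and that the remaining
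monomial is $1$. Now collect the factors on each ray. The rays span the
support of $A$, which gives the last assertion.
\end{proof}

All complexes below carry an internal grading or bigrading, and
\emph{degree} refers to the internal degree. We index homology
homologically and write $H^i=H_{-i}$. The functors $\Hom$ and $\RHom$
include maps of all bidegrees. The notation $Y\approx Z$ means that $Y$
and $Z$ are isomorphic in the derived category after a shift of bidegree.
A \emph{shift} of $Y$ is a shift in bidegree and in homological degree.

A dg algebra $C$ is \emph{connected} if it lies in homological degrees
$\geq0$ and its part of degree $\leq0$ is $\Bbbk$. If the homology of a dg
module $N$ vanishes in all sufficiently small degrees, then $N$ has a
minimal semi-free resolution, whose space of generators is
$H(N\Lo_C\Bbbk)$. Thus $N$ is perfect exactly when this space is finite
dimensional. A dg module with finite dimensional homology is a finite
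iterated extension of shifts of $\Bbbk$, as one sees by filtering by
degree.

Finally, suppose that $H_0(C)$ is noetherian and that each $H_i(C)$ is a
finitely generated $H_0(C)$-module on both sides. Then a finitely
generated $H_0(C)$-module $M$ has a semi-free resolution over $C$ with
finitely many generators in each homological degree. Hence
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\dim H_i(M\Lo_C\Bbbk)<\infty\quad\text{for all } i,
\end{equation}
and likewise for left modules.

\section{Preparation, part one}
\label{sec2}

In Sections \ref{sec2} and \ref{sec4}, $A$ is a noetherian AS regular
algebra with a $\ZZ^2$-grading. Fix $\mu$, and take levels with respect to
it. Extending and contracting submodules shows that $A^0$ is noetherian
and that each $A^j$ is finitely generated over $A^0$ on both sides.

\begin{definition}
\label{def2.1}
A complex $Y$ of bigraded right $A$-modules is \emph{$\mu$-standard} if
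\begin{enumerate}
\item[(a)] the part of $H(Y)$ of degree $\leq0$ is spanned by one class
$1\in H_0(Y)$, of bidegree $(0,0)$;
\item[(b)] $H(Y)^j=0$ for $j>0$;
\item[(c)] in the minimal resolution of $Y$, all generators other than
$1$ have positive level.
\end{enumerate}
The same definition applies to complexes of left modules.
\end{definition}

Let $Y$ be $\mu$-standard, and let $Z$ have no homology in positive
levels. By (c), evaluation at $1$ gives quasi-isomorphisms
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\RHom_A(Y,Z)^j\cong Z^j\qquad (j\geq0).
\end{equation}
In particular, two $\mu$-standard complexes are isomorphic by a map which
preserves $1$.

\begin{lemma}
\label{lem2.2}
There is a $\mu$-standard complex $Y$ of $(A^0,A)$-bimodules, semi-free
over $A$, with $H_0(Y)=\Delta_\mu$. Each $H_i(Y)^j$ is finitely generated
over $A^0$ on both sides.
\end{lemma}

\begin{proof}
Let $Y_q\subseteq A^{\otimes(q+1)}$ be spanned by the homogeneous tensors
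$a_0\otimes\cdots\otimes a_q$ such that, for each $i<q$, the levels of
$a_0,\ldots,a_i$ have positive sum. The differential is the alternating
sum of the products of adjacent factors. Then $Y_0=A$ and
$H_0(Y)=\Delta_\mu$. For $q>0$ the module $Y_q$ is free on generators of
positive level and positive degree. In positive levels, appending
$\otimes1$ gives, up to sign, a contracting homotopy. So $Y$ is
$\mu$-standard.

Let ${\mathcal A}$ be the matrix algebra with local units given by
$e_i{\mathcal A}e_j=A^{j-i}$ for $i,j\in\ZZ$. Put
$${\mathcal A}'=\bigoplus_{i,j>0}e_i{\mathcal A}e_j,\qquad
X=\bigoplus_{j>0}e_0{\mathcal A}e_j,\qquad
Z_j=\bigoplus_{i>0}e_i{\mathcal A}e_j.$$
The part of $Y^j$ in positive homological degrees is the bar complex
which computes $\Tor^{{\mathcal A}'}(X,Z_j)$, shifted by one. An
${\mathcal A}'$-submodule of $Z_j$ can be recovered from the
${\mathcal A}$-submodule of ${\mathcal A}e_j$ that it generates. Hence
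every $Z_j$ is noetherian, including ${\mathcal A}'e_i=Z_i$ for $i>0$. So
$Z_j$ has a resolution by finite sums of the modules ${\mathcal A}'e_i$.
Since $X\otimes_{{\mathcal A}'}{\mathcal A}'e_i=A^i$, the $\Tor$ groups
are finitely generated left $A^0$-modules. Resolving $X$ instead shows
that they are finitely generated on the right.
\end{proof}

For this $Y$, consider the dg algebra
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
C:=\Hom_A(Y,Y)^0.
\end{equation}
By \eqref{E2.1.1}, $H(C)\cong H(Y)^0$. This isomorphism respects both
actions of $A^0$, where $A^0$ maps to $C$ by left multiplication. Thus
$H_0(C)=C_\mu$, and each $H_i(C)$ is finitely generated over $C_\mu$ on
both sides. Truncating first in the degree and then in the homological
degree, we replace $C$ by a quasi-isomorphic connected dg subalgebra. Now
$Y$ is a dg $(C,A)$-bimodule, and each $H_i(Y)^j$ is a finitely generated
left $C_\mu$-module.

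\section{Preparation, part two}
\label{sec3}

For a dg module $N$ over $C$, write $N^\dagger=\RHom_C(N,C)$. We use Van
den Bergh's theorem \cite[Theorem 6.3]{VdB}. Let $R$ be noetherian and
connected graded. Suppose that, on both sides, the local cohomology
$H_\fm^i$ vanishes for $i\gg0$, and $\Ext^i_R(\Bbbk,M)$ is finite
dimensional for all $i$ and all finitely generated graded $M$. Then the
graded dual $\Omega=R\Gamma_\fm(R)^*$ is a dualizing complex. In
particular, it is a bounded complex of bimodules, its cohomology is
finitely generated on both sides, and $\RHom_R(\Omega,\Omega)=R$ on both
sides.

\begin{proposition}
\label{pro3.1}
Let $C$ be a connected dg algebra. Suppose that
\begin{enumerate}
\item[(a)] $B:=H_0(C)$ is noetherian of finite GK dimension, and
$\bigoplus_iH_i(C)$ is finitely generated over $B$ on both sides;
\item[(b)] on both sides, $\Bbbk$ is perfect and
$\Bbbk^\dagger\approx\Bbbk[-e]$.
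\end{enumerate}
Then $H_i(C)=0$ for $i>0$. Consequently $B$ is AS regular of dimension
$e$.
\end{proposition}

\begin{proof}
Let $a$ be the largest integer with $H_a(C)\neq0$. Choose ${\mathfrak p}$
maximal among the right annihilators in $B$ of nonzero graded
sub-bimodules of $H_a(C)$. It is a graded prime ideal. Let
$R=B/{\mathfrak p}$, and let $Q$ be its simple artinian quotient ring.
Regard $R$ as a right $C$-module and put $D=R^\dagger$, which is a dg
$(C,R)$-bimodule. For a complex $M$ of right $R$-modules,
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\RHom_R(M,D)\cong\RHom_C(M,C).
\end{equation}

\medskip\noindent
{\bf Claim 1:} Van den Bergh's theorem applies to $R$, and
$H^i(D)\cong H^{i-e}(\Omega)$ as ungraded right $R$-modules.

\noindent
{\bf Proof of Claim 1:} Put $K=\Bbbk\Lo_CR$. By \eqref{E1.2.1} and (b),
its homology is finite dimensional, and $H_0(K)=\Bbbk$. We have
\begin{equation}
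\label{E3.1.2}\tag{E3.1.2}
\RHom_R(K,M)\cong\RHom_C(\Bbbk,M)\approx M\Lo_C\Bbbk[-e].
\end{equation}
If $M$ is a finitely generated module, the cohomology groups of this
complex are finite dimensional. The spectral sequence
$\Ext_R^i(H_q(K),M)\Rightarrow\Ext_R^{i+q}(K,M)$ and induction on $i$ show
that each $\Ext^i_R(\Bbbk,M)$ is finite dimensional.

Let $I$ be a graded injective resolution of any module $M$. Let $\Gamma I$
be its $\fm$-torsion subcomplex, and put $I'=I/\Gamma I$. Then $I'$
consists of torsion-free injectives, so $\RHom_R(K,I')=0$. By
\eqref{E3.1.2}, $I'\Lo_C\Bbbk=0$. By adjunction, $\RHom_C(I',V)=0$ for
every complex $V$ on which $C$ acts through $\Bbbk$. It follows that
$\RHom_C(I',C/C_{\geq n})=0$ for all $n$, where $C_{\geq n}$ is the part
of degree at least $n$. As $C$ is the homotopy limit of these quotients,
$\RHom_C(I',C)=0$.

By \eqref{E3.1.1}, we get $\RHom_R(M,D)\cong\RHom_R(\Gamma I,D)$, and also
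$\RHom_R(\Bbbk,D)\approx\Bbbk[-e]$. The second formula shows that the
torsion subcomplex of a minimal injective resolution of $D$ is $R^*[-e]$,
up to a shift of degree. Hence
$$\Ext^i_C(M,C)\cong\Ext^i_R(M,D)\cong H^{e-i}_\fm(M)^*,$$
up to that shift and naturally in $M$. The left side vanishes for $i<-a$,
so $H^i_\fm=0$ for $i>e+a$. The same arguments apply to left modules, so
the hypotheses of Van den Bergh's theorem hold. Taking $M=R$ and using
naturality gives the asserted isomorphism.

\medskip\noindent
{\bf Claim 2:} $H^i(\Omega)\otimes_RQ\neq0$ for at most one $i$.

\noindent
{\bf Proof of Claim 2:} Here torsion means Goldie torsion. Let $L$ be an
$R$-bimodule that is finitely generated on both sides. Its left torsion
submodule is finitely generated on the right, so it is killed on the left
by a nonzero ideal. Its GK dimension, which is the same on both sides
\cite[Chapter 5]{KL}, is therefore less than $\GKdim R$. So it is right
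torsion. By symmetry the left and right torsion submodules of $L$
coincide. Thus regular elements of $R$ act injectively on the left of
$L\otimes_RQ$. They act bijectively, because this is a right $Q$-module of
finite length.

It follows that
$\Omega\otimes_RQ\cong Q\otimes_R\Omega\otimes_RQ\cong Q\otimes_R\Omega$.
Call this complex $\Omega_Q$. Working with left modules, we obtain
$$Q\cong\RHom_R(\Omega,\Omega)\otimes_RQ
\cong\RHom_R(\Omega,\Omega_Q)\cong\RHom_Q(\Omega_Q,\Omega_Q).$$
Since $Q$ is simple artinian, $\Omega_Q$ is the sum of its cohomology
modules, and there is a nonzero map between any two nonzero $Q$-modules.
So $\Omega_Q$ has only one nonzero cohomology module.

\medskip\noindent
{\bf Claim 3:} $a=0$.

\noindent
{\bf Proof of Claim 3:} We have
$H^{-a}(D)=\{x\in H_a(C)\mid x{\mathfrak p}=0\}$. This bimodule is
finitely generated on the left and faithful over $R$ on the right, so it
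is not right torsion. By Claims 1 and 2, the cohomology of $D\otimes_RQ$
lies in cohomological degree $-a$ only.

By \eqref{E1.2.1} and (b), $R$ is a perfect right $C$-module. Therefore
$$\RHom_C(R,R)\otimes_RQ\cong R\Lo_C(D\otimes_RQ).$$
The right side has no cohomology above degree $-a$, while $H^0$ of the
left side is $Q$. Hence $a=0$.

\medskip
Thus $C\to B$ is a quasi-isomorphism, and (b) says that $B$ is AS regular
of dimension $e$.
\end{proof}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec4}

Write $Y^\vee=\RHom_A(Y,A)$. We say that $\mu$ is \emph{good of
codimension $c$} if the $\mu$-standard right complex $Y$ is perfect and
$Y^\vee\approx Y^\circ[-c]$, where $Y^\circ$ is the $\mu$-standard left
complex.

Suppose that $\mu$ is good, and let $C$ be as in \eqref{E2.2.1}. We take
$Y^\circ$ to be the appropriate shift of $Y^\vee$, so that it is a dg
$(A,C)$-bimodule. Since $(-)^\vee$ is a duality on perfect complexes, $C$
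is also the dg algebra attached to $Y^\circ$ by the left-handed version of
Section \ref{sec2}. The situation is therefore left-right symmetric. Put
$$\overline{Y}=\Bbbk\Lo_CY,\qquad
\overline{Y}{}^\circ=Y^\circ\Lo_C\Bbbk.$$

\begin{lemma}
\label{lem4.1}
Suppose that $\mu$ is good.
\begin{enumerate}
\item[(1)] There are triangles
$$N_j\Lo_CY\to Z_j\to Z_{j-1}\qquad(0\geq j\geq-q)$$
with $Z_0=\Bbbk$ and $Z_{-q-1}=0$. Here $N_j$ is a perfect right
$C$-module concentrated in level $j$, and $N_{-q}\neq0$.
\item[(2)] $\Bbbk$ is perfect over $C$ on both sides.
\item[(3)] $\overline{Y}$ and $\overline{Y}{}^\circ$ are perfect. Their
homology is zero in positive levels, is $\Bbbk$ in level $0$, and is
finite dimensional in every level.
\item[(4)] Each $N_j$ has finite dimensional homology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let ${\mathcal T}_j$ be the thick subcategory generated by those
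shifts of $Y$ whose generator $1$ has level $j$. By the definition of $C$,
its objects are the complexes $N\Lo_CY$ with $N$ perfect and concentrated
in level $j$. Let ${\mathcal P}$ be the thick subcategory generated by the
free modules with one generator of positive level. By \eqref{E2.1.1} and
Definition \ref{def2.1}(b), there are no nonzero maps from any member of
the sequence
$${\mathcal P},\ {\mathcal T}_0,\ {\mathcal T}_{-1},\
{\mathcal T}_{-2},\ \ldots$$
to a later member. So every object of the triangulated subcategory that
they generate has a finite filtration with factors in these categories, in
this order.

The cone of $A\to Y$ is a finite complex of finitely generated free
modules with generators of positive level. By descending induction on the
level of the generator, every free module of rank one lies in that
triangulated subcategory. Hence so does $\Bbbk$. The factor of $\Bbbk$ in
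${\mathcal P}$ has no homology in positive levels, since neither $\Bbbk$
nor the other factors have any. It therefore receives no nonzero map from
${\mathcal P}$, and is zero. This proves (1).

(2) The complex $Z_{j-1}$ has no homology in level $j$, so
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
H(N_j)\cong H(Z_j)^j.
\end{equation}
In particular $N_0\cong\Bbbk$. Thus $\Bbbk\Lo_C\Bbbk$ has finite
dimensional homology, which gives (2).

(3) Perfectness follows from (2). The part of $\overline{Y}$ of level $j$
is $\Bbbk\Lo_CY^j$. It is zero for $j>0$ and is $\Bbbk$ for $j=0$. In
general $H(Y^j)$ is finitely generated over $C_\mu$, by Lemma \ref{lem2.2}
and the perfectness of $Y$. Now use \eqref{E1.2.1} and (2). The argument
for $\overline{Y}{}^\circ$ is symmetric.

(4) Suppose that $H(Z_j)$ is finite dimensional in every level, as it is
for $j=0$. Then $H(N_j)$ is finite dimensional by \eqref{E4.1.1}. So
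$N_j\Lo_CY$ is a finite iterated extension of shifts of $\overline{Y}$. By
(3), $H(Z_{j-1})$ is finite dimensional in every level, and we may
continue.
\end{proof}

\begin{proposition}
\label{pro4.2}
Suppose that $\mu$ is good of codimension $c$. Then $C\to C_\mu$ is a
quasi-isomorphism, and $C_\mu$ is a noetherian AS regular algebra. If $e$
is its dimension, then
$\overline{Y}{}^\vee\approx\overline{Y}{}^\circ[-c-e]$.
\end{proposition}

\begin{proof}
For a perfect right $C$-module $N$ we have
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
(N\Lo_CY)^\vee\cong Y^\vee\Lo_CN^\dagger.
\end{equation}
Let $j_0$ be the highest level in which $Y^\vee$ has homology. The part of
$Y^\vee$ in that level is a shift of $C$ as a right $C$-module. Dualizing
Lemma \ref{lem4.1}(1) expresses $\Bbbk^\vee$ as an iterated extension of
the complexes $Y^\vee\Lo_CN_j^\dagger$. The one with index $j$ has no
homology above level $j_0-j$, and in that level it is a shift of
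$N_j^\dagger$. So the part of $\Bbbk^\vee$ of level $j_0+q$ is a shift of
$N^\dagger$, where $N:=N_{-q}\neq0$. Since $A$ is AS regular, $N^\dagger$
has one-dimensional homology.

Thus $N^\dagger$ is a shift of the left $C$-module $\Bbbk$. The dual of
this left module is then a shift of $N$, and has finite dimensional
homology by Lemma \ref{lem4.1}(4). By symmetry, so does the dual
$\Bbbk^\dagger$ of the right module $\Bbbk$.

Let $n_0\leq n_1$ be the extreme degrees of $H(N)$, and let $m_0\leq m_1$
be those of $H(\Bbbk^\dagger)$. Filter $N$ by degree. Then $N^\dagger$ has
a filtration whose factor with index $n$ is the tensor product of
$\Bbbk^\dagger$ with the dual of the degree $n$ part of $H(N)$. Exactly
one factor has homology in degree $m_1-n_0$, and exactly one has homology
in degree $m_0-n_1$. So $H(N^\dagger)$ is nonzero in both of these
degrees. As it is one-dimensional, $n_0=n_1$ and $m_0=m_1$, and then
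$\dim H(\Bbbk^\dagger)=1$.

Hence $\Bbbk^\dagger\approx\Bbbk[-e]$ for some $e$, and by biduality the
same holds on the left. The homology of $C$ is bounded because $Y$ is
perfect, and $\GKdim C_\mu\leq\GKdim A<\infty$. So Proposition
\ref{pro3.1} applies to $C$. The last assertion is \eqref{E4.2.1} for the
module $\Bbbk$.
\end{proof}

Let $p=p_1\cdots p_m$ be the factorization in Lemma \ref{lem1.2}, where
the ray of $p_i$ has slope $\mu_i$ and $\mu_1>\cdots>\mu_m$. We will see
that these are the slopes in Theorem \ref{thm0.2}. For a complex $Z$, let
$\chi(Z)$ be the alternating sum of the bigraded Hilbert series of its
homology modules.

\begin{lemma}
\label{lem4.3}
Take levels with respect to $\mu_i$. Let $M$ be a finitely generated
bigraded left or right $A$-module which is zero in positive levels and
finite dimensional in every level. Then $\chi(M)p_{i+1}\cdots p_m$ is a
Laurent polynomial.
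\end{lemma}

\begin{proof}
This series has finitely many terms in each level, and none in positive
levels. Since $M$ has a finite free resolution, the series is also a
Laurent polynomial times $(p_1\cdots p_i)^{-1}$. The monomials in
$p_1,\ldots,p_i$ have level $\geq0$, so the levels of the series are
bounded below.
\end{proof}

\begin{proposition}
\label{pro4.4}
Let $Y_i$ be the $\mu_i$-standard complex for $1\leq i\leq m$, and put
$Y_{m+1}=\Bbbk$. For $1\leq i\leq m$ the following hold.
\begin{enumerate}
\item[(1)] $\mu_i$ is good of codimension $\sum_{j<i}\gldim C_{\mu_j}$,
and $\chi(Y_i)=(p_i\cdots p_m)^{-1}$.
\item[(2)] $\chi(C_{\mu_i})=p_i^{-1}$, and $\overline{Y_i}\cong Y_{i+1}$
by a map which preserves $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\chi(A)=1/p$, no slope in $A$ exceeds $\mu_1$. So $A$ is
$\mu_1$-standard on both sides, and (1) holds for $i=1$. Assume (1) for
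some $i$. We prove (2) for $i$, and (1) for $i+1$ if $i<m$.

Write $Y=Y_i$, and take levels with respect to $\mu_i$. The level $0$ part
of $\chi(Y)$ is $p_i^{-1}$. By Proposition \ref{pro4.2} this is
$\chi(C_{\mu_i})$. Therefore
\begin{equation}
\label{E4.4.1}\tag{E4.4.1}
\chi(\overline{Y})=(p_{i+1}\cdots p_m)^{-1}.
\end{equation}

Let $f$ be the sum, without signs, of the bigraded Hilbert series of all
homology modules of $\overline{Y}$ and $\overline{Y}{}^\circ$. By Lemmas
\ref{lem4.1}(3) and \ref{lem4.3}, $g:=fp_{i+1}\cdots p_m$ is a Laurent
polynomial. Its nonconstant monomials have positive degree and slope less
than $\mu_i$. If $i=m$ and $g$ is constant, then
$\overline{Y}\cong\Bbbk$ and we are done. Otherwise let $\nu$ be the
largest number among the slopes of these monomials and
$\mu_{i+1},\ldots,\mu_m$. No slope in $f$ exceeds $\nu$.

The complex $\overline{Y}$ is an iterated extension of one copy of $Y$ and
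of shifts of $Y$ by nonzero bidegrees of slope $\mu_i$. So the generators
of its minimal resolution, other than $1$, have slope at least $\mu_i$,
and $\mu_i>\nu$. Hence $\overline{Y}$ is $\nu$-standard, and so is
$\overline{Y}{}^\circ$. By Proposition \ref{pro4.2}, $\nu$ is good of
codimension $\sum_{j\leq i}\gldim C_{\mu_j}$.

It remains to see that $i<m$ and $\nu=\mu_{i+1}$. Suppose not. Then $\nu$
is larger than each of $\mu_{i+1},\ldots,\mu_m$, and $g$ has a nonconstant
term of slope $\nu$. Hence so does $f$. Apply Proposition \ref{pro4.2} to
$\nu$. It shows that the homology of either complex in $\nu$-level $0$ is
$C_\nu$, in homological degree $0$. By \eqref{E4.4.1}, $C_\nu=\Bbbk$. So
$f$ has no nonconstant term of slope $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
We may assume that $A\neq\Bbbk$. Put $C_i=C_{\mu_i}$ and
$\Delta_i=\Delta_{\mu_i}$, and let $\Delta_{m+1}=\Bbbk$. By Proposition
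\ref{pro4.4}(2), $C_i\neq\Bbbk$. If $\mu_{i+1}<\mu<\mu_i$, then the last
proof shows that $Y_{i+1}$ is $\mu$-standard, with homology $\Bbbk$ in
level $0$. So $C_\mu=\Bbbk$. The same holds for $\mu>\mu_1$ and for
$\mu<\mu_m$, because then $A^0=\Bbbk$.

(1) This follows from Propositions \ref{pro4.2} and \ref{pro4.4}(1).

(2) We show by descending induction that $Y_i$ has homology only in
homological degree $0$. This is true of $Y_{m+1}$. Suppose that it is true
of $Y_{i+1}\cong\Bbbk\Lo_CY_i$. Then the minimal resolution of $Y_i$ over
$C$ has all of its generators in homological degree $0$, so it is a free
$C$-module. Since $C$ is quasi-isomorphic to $C_i$, we conclude that
$H(Y_i)=\Delta_i$ is a free left $C_i$-module, and that
\begin{equation}
\label{E4.4.2}\tag{E4.4.2}
\Delta_i/(C_i)_+\Delta_i=\Delta_{i+1}
\end{equation}
as quotients of $A$. By descending induction, the products
$b_i\cdots b_m$ map to a basis of $\Delta_i$. Finally, $\Delta_1=A$.

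(3) Propositions \ref{pro4.2} and \ref{pro4.4}, for $i=m$, show that
$\Bbbk^\vee$ has nonzero cohomology in degree $\sum_i\gldim C_i$. So this
sum is $\gldim A$. By (2), $h_A=\prod_ih_{C_i}$, and Lemma \ref{lem1.1}(1)
gives the second formula.

(4) Let $P_i(s)$ be the Poincar\'e polynomial of $Y_i\Lo_A\Bbbk$. The
minimal resolution of $\Bbbk$ over $C$ writes $Y_{i+1}$ as an iterated
extension of shifts of $Y_i$, indexed by a basis of
$\Tor^{C_i}(\Bbbk,\Bbbk)$. Hence $P_{i+1}\leq P_{C_i}P_i$. As $P_1=1$ and
$P_{m+1}=P_A$, this proves (4).
\end{proof}

\section{Proof of Theorem \ref{thm0.3}}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Choose a homomorphism $w:\ZZ^r\to\ZZ$ which gives distinct slopes to the
rays in Lemma \ref{lem1.2}, and which separates the multidegrees in $A_1$.
This excludes only finitely many hyperplanes. Apply Theorem \ref{thm0.2}
to the bigrading by degree and $w$. We get one factor $C_i$ for each ray
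$\rho$, whose Hilbert series is the specialization of $p_\rho^{-1}$. Put
$d_i=\gldim C_i\geq1$. Then
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
r\leq m\leq d_1+\cdots+d_m=d.
\end{equation}
By Theorem \ref{thm0.2}(2--4), $A$ is of polynomial type if every $C_i$
is. By Lemma \ref{lem1.1}(3), it suffices to show that $d_i\leq3$ for all
$i$.

(1) By \eqref{E5.0.1}, $d_i\leq d-(m-1)\leq d-r+1\leq3$.

(2) Each $C_i$ has GK dimension one, so $d_i=1$ by Lemma \ref{lem1.1}(2).

(3) Let $l_i$ be the degree of $\Tor^{C_i}_{d_i}(\Bbbk,\Bbbk)$, which is
the degree of the polynomial $1/h_{C_i}$. The lowest degree of
$\Tor_j^{C_i}(\Bbbk,\Bbbk)$ increases strictly with $j$, so
$l_i\geq d_i$. Since $A$ is Koszul, $1/h_A$ has degree $d$. Hence
$\sum l_i=d=\sum d_i$, and $l_i=d_i$ for all $i$. It follows that the
lowest degree of $\Tor_{d_i-1}^{C_i}(\Bbbk,\Bbbk)$ is $d_i-1$. The minimal
resolution of $\Bbbk$ is self-dual, so $C_i$ is generated in degree one.
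Its degree one part is a quotient of a weight space of $A_1$. So $C_i$ has
one generator, and $d_i=1$.

(4) Call the generators $x$ and $y$, where $x$ has the larger slope. Their
slopes are $\mu_1$ and $\mu_m$. The algebras $C_1$ and $C_m$ are generated
by $x$ and by $y$ respectively, so $d_1=d_m=1$.

We claim that $C:=C_{m-1}$ also has one generator. Put
$\Delta=\Delta_{m-1}$, and take levels with respect to $\mu_{m-1}$. By
\eqref{E0.1.1}, $\Delta_m=A/AxA$, and $AxA=\sum_{j\geq0}y^jxA$. So by
\eqref{E4.4.2} the images $\xi_j\in\Delta$ of the elements $y^jx$ generate
$C_+\Delta$ as a right $A$-module. The level $0$ part of $C_+\Delta$ is
$C_+$. Hence $C_+$ is spanned by the elements $\xi_ja$ of level $0$, with
$a\in A$ homogeneous.

Write $\xi_j=\sum_kc_k\delta_k$ with $c_k\in C_+$ and $\delta_k\in\Delta$
homogeneous. If $a$ has positive degree, then each $\delta_ka$ lies in
$C_+$, so $\xi_ja\in C_+^2$. If $a$ is a scalar, then $y^jx$ has level
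$0$. This happens for at most one $j$, because $y$ has negative level.
Thus $\dim C_+/C_+^2=1$, and $C$ is a polynomial ring in one variable.

Therefore $p_{m-1}$ has a simple zero at $1$. Replacing $w$ by $-w$ shows
that $p_2$ does too. By Lemma \ref{lem1.1}(2),
$d_1=d_2=d_{m-1}=d_m=1$. If $m\leq4$ we are done. If $m\geq5$, the
remaining $d_i$ have sum $d-4\leq3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
Suppose that $A$ has a faithful $\ZZ^2$-grading. Then $m\geq2$ by Lemma
\ref{lem1.2}, so every $C_i$ has smaller global dimension than $A$. If
part (1) of the conjecture holds for the $C_i$, then it holds for $A$ by
Theorem \ref{thm0.2}(3). For part (2), lift a set of generators of each
$C_i$ to $A$, and let ${\mathcal B}_i$ consist of monomials in these
lifts. By Theorem \ref{thm0.2}(2), the lifts generate $A$. So if each
$C_i$ is generated by $\gldim C_i$ elements, then $A$ is generated by
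$\gldim A$ elements.
\end{proof}

\section{Some questions and comments}
\label{sec6}

Theorem \ref{thm0.2} needs some finiteness hypothesis. Consider
$$A=\Bbbk\langle x_1,x_2,y_1,y_2\rangle/
(x_1y_1-y_1x_1+x_2y_2-y_2x_2),$$
with $x_i$ in bidegree $(1,1)$ and $y_i$ in bidegree $(1,-1)$. This
algebra satisfies the homological conditions for AS regularity in
dimension two, but it has exponential growth. Its factor of slope $1$ is
the free algebra on $x_1,x_2$, which is not AS regular.

\begin{question}
\label{que6.1}
Does Theorem \ref{thm0.2} remain true if ``noetherian'' is replaced by
``of finite GK dimension'' in both the hypothesis and the conclusion?
\end{question}

Our applications use only numerical consequences of the factorization. We
have not described how the factors commute past one another.

\begin{question}
\label{que6.2}
Suppose that every $C_i$ is Auslander regular and Cohen-Macaulay. Does
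$A$ have the same properties?
\end{question}

\end{document}
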